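\documentclass[11pt]{article}
\usepackage[a4paper, total={6in, 9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\CPb}{\overline{\mathbb{CP}}{}^2}
\newcommand{\tD}{\widetilde{D}}
\newcommand{\bD}{\overline{D}}
\newcommand{\eps}{\varepsilon}

\title{A short construction of almost toric presentations\\ for symplectic log Calabi-Yau pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li, Min and Ning (\cite{LMN}) proved that every orthogonal symplectic log Calabi-Yau (LCY) divisor in a closed four-manifold is the boundary divisor of an almost toric fibration (ATF). We give a simpler proof. On a rational surface, blowing down exceptional spheres of least area writes the symplectic class as a positive multiple of $c_1$ plus a non-negative combination of a fiber class and exceptional classes. In a suitable toric model, this sum defines a polygon that automatically has room for all the required Symington triangles. We also recover the canonical presentation by bitten Delzant polygons and the criterion $[\omega]\cdot c_1>0$ for the existence of an ATF.
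\end{abstract}

\tableofcontents

\section{Introduction}
This paper gives a new proof that symplectic log Calabi-Yau divisors come from almost toric fibrations. One identity in homology takes the place of the case-by-case estimates of the original proof.

\subsection{ATF and LCY}
Let $(X,\omega)$ be a closed symplectic $4$-manifold. Following Symington \cite{Sym}, a Lagrangian torus fibration $\pi:X\to B$ whose singularities are elliptic or focus-focus is called an {\bf almost toric fibration (ATF)}. Its {\bf boundary divisor} $\pi^{-1}(\partial B)$ is a union of symplectic surfaces and represents $c_1$ (\cite[Proposition 8.2]{Sym}).

A {\bf symplectic log Calabi-Yau (LCY) pair} $(X,\omega,D)$ records such a divisor without the fibration. Here $D$ is a non-empty connected union of embedded symplectic surfaces, of total class $c_1$, whose only singularities are positive transverse double points. The pair is {\bf orthogonal} if the two branches at each double point are $\omega$-orthogonal. By \cite[Lemma 3.1]{LM}, either $D$ is a torus and $X$ is rational or a (possibly trivial) blowup of an elliptic ruled surface, or $D$ is a cycle of at least two spheres and $X$ is rational. In the second case one speaks of a {\bf Looijenga pair}.

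\begin{theorem}[Li-Min-Ning]\label{thm:main}
Every orthogonal LCY pair $(X,\omega,D)$ has an ATF with boundary divisor $D$.
\end{theorem}

For Looijenga pairs, the result of \cite{LMN} is more precise. The base comes from a planar diagram called a bitten Delzant polygon (see Section \ref{sec:bitten}), and when $b_2^-\geq2$ the diagram is canonical once a framing of the homology is chosen. We prove this refinement in the following form.

\begin{theorem}\label{thm:canonical}
Every orthogonal Looijenga pair is presented by a bitten Delzant polygon, which is given by an explicit rule depending only on the isomorphism class of the pair.
\end{theorem}

In the notation of \cite{LMN}, the rule is a section of $\mathbf{B}:\mathbb{BD}\to\mathbb{LCY}$. Their existence criterion comes out of the same construction.

\begin{corollary}[Li-Min-Ning]\label{cor:main}
A symplectic form $\omega$ on a rational surface, or on a blowup of an elliptic ruled surface, admits an ATF exactly when $[\omega]\cdot c_1>0$.
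\end{corollary}

\subsection{From blowdowns to triangle packings}
As in \cite{LMN}, we build an almost toric manifold with the homological data of $(X,\omega,D)$ and then apply a Torelli theorem. The difficulty is to fit triangles of prescribed sizes into a polygon. In \cite{LMN} this is done by sorting pairs into five types with subcases, following the blowup pattern of each, writing down nine families of trapezoids, and checking eleven pairs of inequalities.

Our starting point is the identity
\[
[\omega]=\tau c_1+\nu F+\sum_k(\tau-\delta_k)E_k,\qquad \tau>0,\quad \nu\geq0,\quad \delta_k\leq\tau,
\]
where $F$ is a fiber class and the $E_k$ are exceptional classes of areas $\delta_k$. We construct a toric model in which $F$ and the $E_k$ are sums of boundary components and exceptional classes of the model. That construction involves no areas, and it passes from a pair to any of its blowups. The identity then says that the origin is an interior point of the moment polygon, at least as far from each edge as any triangle on that edge is tall. So each triangle fits in the cone from the origin over its base.

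Reading a base diagram from a non-negative expression of this kind is an idea of Engel and Friedman \cite[Section 5]{EF} for line bundles on complex surfaces. Alexeev, Arg\"uz and Bousseau \cite{AAB} speak of good toric models. What we add is an elementary way to get such an expression for an arbitrary real symplectic class, with strictly positive boundary coefficients. Section \ref{sec:discussion} lists the other borrowed ideas.

\subsection{Results used without proof}\label{sec:tools}
An {\bf isomorphism} of pairs is a symplectomorphism carrying one divisor onto the other.

\begin{theorem}[{\bf Torelli theorem}, {\cite[Theorem 1.4]{LM}, \cite[Proposition 2.10]{Enum}}]\label{thm:torelli}
Two orthogonal LCY pairs are isomorphic if some diffeomorphism matches their symplectic classes and the homology classes of their components.
\end{theorem}

\begin{lemma}[{\cite[Lemmas 1.2 and 2.2]{Pin}}]\label{lem:pin}
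A non-minimal closed symplectic $4$-manifold has a finite, non-zero number of exceptional classes of least area. Unless the manifold is $\CP\#\CPb$, each of them contains an embedded $J$-holomorphic sphere for every tame $J$.
\end{lemma}

We use the basic structure theory of rational and ruled symplectic manifolds (see \cite{Wendl}). They are symplectic blowups of $\CP$ or of $S^2$-bundles with symplectic fibers. Exceptional classes stay exceptional after a blowup. If an $S^2$-bundle with fiber class $F$ is blown up with exceptional class $E$, then $F-E$ is also exceptional.

Finally, we need three standard operations on an ATF $\pi:X\to B$ (\cite[Sections 5.4 and 6]{Sym}, \cite[Chapters 8 and 9]{Evans}). A {\bf Symington triangle} of {\bf size} $s$ is an affine triangle in $B$, free of nodes, that meets $\partial B$ exactly in its base, where the base has affine length $s$ and the apex has affine distance $s$ from it. It is {\bf regular} if the base contains no vertex of $B$.

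\begin{itemize}
\item {\bf (Bite)} Remove a regular Symington triangle of size $s$, and glue its two other sides by the shear fixing the line through the apex parallel to the base. The apex becomes a node. The preimage $W\cong S^1\times D^3$ of a neighborhood of the triangle is replaced by $W\#\CPb$. The new class $G$ contains an exceptional sphere of area $s$, which crosses the boundary divisor once, positively, over the bitten edge.

Since $W$ is a neighborhood of a circle, every class in $H_2(X)$ has a representative missing $W$. Hence the symplectic class becomes $[\omega]-sG$, the bitten component $D_i$ becomes $D_i-G$, and the other components keep their classes.

\item {\bf (Corner filling)} Suppose an edge lies under an embedded sphere of square $-1$. Near this edge the fibration is toric, with moment image $\{x,y\geq0,\ x+y\geq s\}$. Gluing in the missing triangle blows the sphere down. This is the inverse of chopping a corner.

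\item {\bf (Nodal trade)} A vertex of $B$ can be exchanged for a node without changing $(X,\omega)$. This smooths the corresponding double point of the boundary divisor.
\end{itemize}

\noindent{\bf Structure of the paper:} Section \ref{sec:ruled} treats elliptic ruled surfaces. Section \ref{sec:cycles} derives the identity above and constructs toric models for rational surfaces. Section \ref{sec:diagrams} turns these models into base diagrams, and Section \ref{sec:proof} completes the proofs.

\medskip
\noindent{\bf Convention:} We identify $H^2$ with $H_2$ and use one letter for a surface and its class. Double points of a divisor are called corners, and the word node is kept for focus-focus values.

\section{Flat bundles and ATF on elliptic ruled surfaces}\label{sec:ruled}
We describe the minimal models as flat bundles, so that their topology and periods can be read off directly. Fix $a,f>0$ and $\kappa\in\{0,1\}$. Give $S^2$ cylindrical coordinates $(y,\phi)\in[-\frac f2,\frac f2]\times\RR/\ZZ$. Let $M_\kappa$ be the quotient of $(\RR^2\times S^2,\ dx\wedge dt+dy\wedge d\phi)$ by the commuting symplectomorphisms
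\[
(x,t,y,\phi)\mapsto(x+a,t,-y,-\phi),\qquad (x,t,y,\phi)\mapsto(x,t+1,y,\phi+\tfrac\kappa2).
\]
This is an $S^2$-bundle over $T^2$ with fibers of area $f$. It is trivial exactly when the lifts of its two holonomies to $SU(2)$ commute, that is, when $\kappa=0$. The map $(x,y)$ descends to an ATF without nodes over the M\"obius strip
\[
B=\big(\RR\times[-\tfrac f2,\tfrac f2]\big)\big/\,(x,y)\sim(x+a,-y),
\]
with action coordinates $(x+\frac\kappa2y,\,y)$. Its boundary divisor is swept out by the poles and is a torus of area $2a$.

\begin{prop}\label{prop:ruled}
Let $(X,\omega)$ be a symplectic blowup of an $S^2$-bundle over $T^2$ with $[\omega]\cdot c_1>0$. Then there is a diffeomorphism, preserving $c_1$ and the symplectic class, from $X$ to an almost toric manifold whose boundary divisor is a torus.
\end{prop}

\begin{proof}
Let $(X_0,\omega_0)$ be the bundle and $F$ its fiber class, and let the blowups have classes $E_k$ and areas $\delta_k$. Put $f=\omega(F)$ and $2a=[\omega_0]\cdot c_1(X_0)$. Then $\delta_k<f$ because $F-E_k$ is exceptional, and $2a-\sum\delta_k=[\omega]\cdot c_1>0$.

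Choose an isomorphism of oriented bundles $X_0\to M_\kappa$. It preserves $c_1$, which is the only class of square $0$ whose product with $F$ is $2$. It then preserves the symplectic class, because $F$ and $c_1$ span $H_2(X_0;\RR)$. So it suffices to bite disjoint triangles of sizes $\delta_k$ out of $B$.

The triangle with base $[0,2a]\times\{-\frac f2\}$ and apex $O=(a,\frac f2)$ is a fundamental domain for $B$. Choose disjoint segments of lengths $\delta_k$ in the interior of its base. Their cones to $O$ have height $f$ and meet only at $O$. Since $\delta_k<f$, each cone contains a Symington triangle with the same base that misses $O$.
\end{proof}

\section{Cycles in rational surfaces}\label{sec:cycles}
\subsection{Cycles and their blowups}
By Theorem \ref{thm:torelli}, only homology classes matter. A {\bf cycle} is a cyclically ordered tuple $D=(D_1,\dots,D_n)$, $n\geq1$, in a unimodular lattice $\Lambda$. It has $n$ corners, one between each entry and the next. The components of an LCY divisor form a cycle in $H_2(X;\ZZ)$, and a torus gives the cycle $(c_1)$. A cycle is {\bf toric} if it is isomorphic to the cycle of boundary curves of a smooth projective toric surface.

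A {\bf blowup} of $D$ is a cycle in the orthogonal sum $\Lambda\oplus\ZZ E$, where $E^2=-1$, of one of two kinds.
\begin{itemize}
\item A {\bf non-toric blowup} replaces one entry $D_i$ by $D_i-E$.
\item A {\bf toric blowup} at a corner replaces $D_i,D_{i+1}$ by $D_i-E,\,E,\,D_{i+1}-E$. For $n=1$ the result is $(D_1-2E,E)$.
\end{itemize}
Toric blowups at different corners commute, and a non-toric blowup can be postponed past any other blowup. A toric blowup of a toric cycle is toric.

\subsection{Blowing down spheres of least area}
Write $H$ for the line class of $\CP$, and $F$ for the fiber class of an $S^2$-bundle over $S^2$. On $\CP$ we set $F=0$. We call the following cycles {\bf basic}:
\begin{enumerate}[label=(\roman*)]
\item $(S_1,S_2)$, $(S_1,F,S_2)$ or $(S_1,F,S_2,F)$ on a bundle, where $S_1\cdot F=S_2\cdot F=1$ and $S_1\cdot S_2=2,1,0$ respectively;
\item $(H,H,H)$, $(2H,H)$ or $(3H)$ on $\CP$;
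\item $(c_1-F,F)$ on a bundle;
\item $(c_1)$ on a bundle.
\end{enumerate}

\begin{prop}\label{prop:blowdown}
Let $(X,\omega)$ be rational with $[\omega]\cdot c_1>0$, and let $D$ be either $(c_1)$ or the cycle of a Looijenga pair on $(X,\omega)$. Then $X$ is a symplectic blowup of some $X_0$ with $b_2(X_0)\leq2$, with exceptional classes $E_k$ of areas $\delta_k$, such that $D$ is obtained from a basic cycle $D^0$ on $X_0$ by blowups with these classes, and
\begin{equation}\label{eq:key}
[\omega]=\tau c_1+\nu F+\sum_k(\tau-\delta_k)E_k,\qquad \tau>0,\quad\nu\geq0,\quad \delta_k\leq\tau.
\end{equation}
\end{prop}

\begin{proof}
As long as $b_2\geq3$, blow down an exceptional class $E$ of least area. We check that the cycle blows down as well. The cycle $(c_1)$ is the non-toric blowup of $(c_1+E)$. If the cycle comes from a Looijenga pair, perturb the divisor to be orthogonal and make it $J$-holomorphic. Since $c_1\cdot E=1$, the sphere given by Lemma \ref{lem:pin} either is a component or crosses the divisor once, transversally. If it is one of only two components, the cycle is the toric blowup of $(c_1+E)$. Otherwise, blowing it down gives another Looijenga pair (\cite[Lemma 3.2]{LM}).

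Exceptional classes of a blowdown are exceptional before the blowdown, so the areas that occur are non-decreasing. We arrive at $(X_0,\omega_0)$ with $b_2\leq 2$ and a cycle $D^0$ whose entries have positive area. Equation \eqref{eq:key} is equivalent to $[\omega_0]=\tau c_1(X_0)+\nu F$. If $X=\CP$, take $\tau=\omega(H)/3$ and $\nu=0$; the entries have positive degree, so the cycle is of type (ii).

Otherwise $X_0$ is a bundle. If it is $S^2\times S^2$, name the factors $F,S$ so that $\omega_0(F)\leq\omega_0(S)$. If it is $\CP\#\CPb$, let $S$ be the exceptional section class.

We claim that $D^0$ is basic. We may assume that it has at least two entries, which are then classes of embedded symplectic spheres. In $X_0$, write an entry as $C=\frac d2c_1+xF$ with $d=C\cdot F$. The adjunction formula reads $(d-1)(d-1+x)=0$. Thus
\[
d=1\qquad\text{or}\qquad C=F+\tfrac d2(c_1-2F).
\]
In the second case $C-F$ is an integer multiple of $S$ (trivial bundle) or of $2S+F$ (non-trivial bundle). That class has area at least $\omega_0(F)$, so $\omega_0(C)>0$ forces $d\geq0$. The degrees $d$ add up to $2$, while $d=0$ gives $C=F$ and $d=2$ gives $C=c_1-F$. Hence $D^0$ is of type (i) or (iii).

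Now put $\tau=\omega_0(F)/2$. If $E$ was the last class blown down, then $F-E$ was exceptional at that stage, so $\omega(E)\leq\omega(F-E)$. Therefore all $\delta_k\leq\tau$. The class $[\omega_0]-\tau c_1(X_0)$ is orthogonal to $F$, so it equals $\nu F$ for some $\nu\in\RR$. If $\nu\geq0$ we are done. This always happens on $S^2\times S^2$, where $\nu=\omega_0(S)-\omega_0(F)$.

Suppose $\nu<0$. Then $X_0=\CP\#\CPb$ and $e:=\omega_0(S)=\tau+\nu<\omega_0(F)/2$. A class $S+mF$ of positive area has $m\geq0$, so every entry of $D^0$ other than $S$ pairs non-negatively with $S$. As $c_1\cdot S=1$, the cycle $D^0$ is a blowup, with class $S$, of a cycle on $\CP$. The entries of that cycle have positive area, so it is of type (ii). Blow $S$ down too, and take instead $\nu=0$ and
\[
\tau=\omega(H)/3=(\omega_0(F)+e)/3>e.
\]
The earlier $\delta_k$ are at most $e$, because $S$ was exceptional at every stage.
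\end{proof}

\subsection{Toric models}
The next definition is a homological version of the one in \cite{GHK}.

\begin{definition}
A {\bf toric model} of a cycle $D$ is an iterated toric blowup $\tD$ of $D$, together with a description of $\tD$ as an iterated non-toric blowup of a toric cycle $\bD$. We denote the classes of these non-toric blowups by $G_j$, so that
\[
\tD_i=\bD_i-\sum_{j:\,i(j)=i}G_j.
\]
The entries created in passing from $D$ to $\tD$ are {\bf hidden}. A class is {\bf effective} if it is a non-negative integer combination of the $\tD_i$ and the $G_j$.
\end{definition}

The entries of $D$, and the classes of the toric blowups leading to $\tD$, are sums of entries of $\tD$. In the resulting expression for $\sum D_i$, every entry of $\tD$ occurs at least once.

The following condition is needed only for Theorem \ref{thm:canonical}. A toric model is {\bf simple} if one of these holds:
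\begin{enumerate}[label=(\Alph*)]
\item at most one hidden entry lies over each corner of $D$, and it meets exactly one $G_j$;
\item there are just two hidden entries, $N-N'$ and $N'$, lying over one corner; the first meets no $G_j$ and the second meets exactly one.
\end{enumerate}

\begin{lemma}\label{lem:lift}
Let $D'$ be a blowup of $D$ with class $E$. A toric model of $D$ induces a toric model of $D'$ whose classes $G_j$ are the old ones, together with $E$ if the blowup is non-toric. Effective classes stay effective, $E$ is effective, and $E\cdot G_j\geq0$ for each old $G_j$. A simple model induces a simple model.
\end{lemma}

\begin{proof}
If the blowup is non-toric, perform it on $\tD$ too. If it is toric at a corner left untouched in $\tD$, perform it on both $\tD$ and $\bD$. In these two cases $E$ is a new generator of the effective classes and is orthogonal to the old lattice. Each old entry is a new entry plus a non-negative multiple of $E$, and the hidden entries do not change.

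If the corner is already blown up in $\tD$, identify $E$ with the class of the first blowup there. Then $\tD$ is an iterated toric blowup of $D'$, and we keep the same $\tD$, $\bD$ and $G_j$. Now $E$ is a sum of entries of $\tD$. One entry stops being hidden, so (A) and (B) both turn into (A).
\end{proof}

\begin{lemma}\label{lem:basic}
Each basic cycle has a toric model in which $F$ is effective and $F\cdot G_j\geq0$ for all $j$. The model is simple if the cycle has at least two entries. Otherwise it induces a simple model on the toric blowup of the cycle.
\end{lemma}

\begin{proof}
Each type reduces to the preceding ones.
\begin{enumerate}[label=(\roman*)]
\item Blow up each corner between $S_1$ and $S_2$. For each new entry $N$, put $G=F-N$. These classes have square $-1$ and are orthogonal to each other and to $F$. Each meets its own entry $N$ once and meets no other entry. So the cycle is an iterated non-toric blowup of a cycle $(S_1',F,S_2',F)$ in a lattice of rank two, with $S_i'\cdot F=1$ and $S_1'\cdot S_2'=0$. Then $S_1',F$ is a basis and $S_2'=S_1'-(S_1'\cdot S_1')F$, so this is the toric cycle of a Hirzebruch surface. The model satisfies (A), and $F$ is an entry or equals $N+G$.

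\item Here $F=0$, and $(H,H,H)$ is already toric. One toric blowup turns $(2H,H)$ and $(3H)$ into $(2H-N,N,H-N)$ and $(3H-2N,N)$. Both are of type (i) for the fiber class $H-N$. The resulting model of $(2H,H)$ satisfies (B).

\item On $S^2\times S^2$ the cycle is $(2S+F,F)$, which is of type (i) for the other fiber class $S$. On $\CP\#\CPb$ it is a non-toric blowup of $(2H,H)$, and Lemma \ref{lem:lift} applies. In both cases $F$ is an entry of the cycle, hence a sum of entries of $\tD$.

\item The toric blowup $(c_1-2N,N)$ is a non-toric blowup of $(c_1-2N,F)$ with class $G=F-N$. The latter cycle is of type (iii) on the elementary transform of the bundle, which has the same fiber class. Apply Lemma \ref{lem:lift} and note that $F\cdot G=0$.\qedhere
\end{enumerate}
\end{proof}

Adapting the terminology of \cite{AAB}, we say that a toric model is {\bf good} for a real class $w$ if
\begin{equation}\label{eq:good}
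w=\sum a_i\tD_i+\sum b_jG_j\quad\text{with}\quad a_i>0,\quad b_j\geq0,\quad s_j:=w\cdot G_j>0.
\end{equation}

\begin{prop}\label{prop:good}
In the situation of Proposition \ref{prop:blowdown}, the cycle $D$ has a toric model that is good for $[\omega]$. The classes $E_k$ of the non-toric blowups are among the $G_j$, and they meet no hidden entry. The model is simple if $D$ has at least two entries.
\end{prop}

\begin{proof}
Order the blowups from $D^0$ to $D$ so that the toric ones come first. Start with the model of Lemma \ref{lem:basic} and apply Lemma \ref{lem:lift} to each blowup. This gives the last two assertions, and it makes $F$ and all the $E_k$ effective. The class $c_1=\sum D_i$ is a sum of entries of $\tD$ in which every entry occurs. So \eqref{eq:key} gives an expression \eqref{eq:good} with $a_i\geq\tau$ and $b_j\geq0$.

If $G_j=E_k$, then $s_j=\delta_k>0$. Any other $G_j$ comes from the model of $D^0$. It satisfies $c_1\cdot G_j\geq1$, $F\cdot G_j\geq0$ and $E_k\cdot G_j\geq0$, so \eqref{eq:key} gives $s_j\geq\tau$.
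\end{proof}

\section{Base diagrams from good toric models}\label{sec:diagrams}
\subsection{Triangles around the origin}
Cones from the origin over disjoint boundary segments of a polygon meet only at the origin. The next lemma separates them there by arranging the apexes in a pinwheel.

\begin{lemma}\label{lem:pack}
Let $P=\{x\in\RR^2\,|\,\lambda_i(x)\leq a_i\}$ be a compact polygon with one inequality for each edge $Q_i$, where the $\lambda_i$ are primitive integral linear functions and $a_i>0$. Let $I_j\subseteq Q_{i(j)}$ be finitely many disjoint closed segments of affine lengths $0<s_j\leq a_{i(j)}$. Assume that each lies in the interior of its edge or is the whole edge. Then the $I_j$ are the bases of disjoint Symington triangles in $P$.
\end{lemma}

\begin{proof}
Put $\mu_i=(1+\eta)\lambda_i/a_i$ if $Q_i$ is one of the segments, and $\mu_i=\lambda_i/a_i$ otherwise. On $P$ we have $\lambda_k/a_k\leq1$, with equality exactly on $Q_k$. A segment on $Q_i$ can touch another edge $Q_k$ only if $Q_i$ is one of the segments and $Q_k$ is not. So for small $\eta>0$,
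\begin{equation}\label{eq:max}
\mu_i(x)>\mu_k(x)\qquad\text{whenever $k\neq i$ and $x$ lies in a segment on $Q_i$.}
\end{equation}
Define $u_i\in\RR^2$ by $\det(\,\cdot\,,u_i)=\mu_i$. Choose $t>0$ so small that each $tu_i$ is interior to $P$ and \eqref{eq:max} remains true with $x-tu_i$ in place of $x$. Let $T_j$ be the triangle with base $I_j$ and apex $tu_{i(j)}$. Since $\lambda_i(u_i)=0$, its affine height is $a_{i(j)}$.

Suppose that triangles on different edges $Q_i,Q_k$ meet. Then $tu_i+\alpha v=tu_k+\beta v'$, where $\alpha,\beta\geq0$ and $v,v'$ point from the two apexes to points of the respective bases. Applying $\det(v,\cdot\,)$ gives
\[
\beta\det(v,v')=t\big(\mu_i(v)-\mu_k(v)\big)>0.
\]
Thus $\det(v,v')>0$. By symmetry $\det(v',v)>0$, a contradiction.

Triangles on the same edge $Q_i$ share only their apex. Number them in the direction $u_i$, which is parallel to $Q_i$, and move the $m$-th apex to $(t+mt')u_i$. For small $t'>0$ all the triangles are now disjoint. Finally, lower each apex toward the midpoint of its base until the height is $s_j$.
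\end{proof}

\subsection{The almost toric manifold of a good model}
Fix a cycle $D$ in $\Lambda$, a class $w\in\Lambda\otimes\RR$ with all $w\cdot D_i>0$, and a toric model that is good for $w$. Then $w\cdot\tD_i$ is zero for hidden entries and positive for the others. We can rewrite \eqref{eq:good} as
\begin{equation}\label{eq:sizes}
w=\sum a_i\bD_i-\sum s_jG_j,\qquad s_j=a_{i(j)}-b_j\leq a_{i(j)}.
\end{equation}
Let $\lambda_i$ be the primitive generators of the fan of $\bD$, and put $P(w)=\{\lambda_i\leq a_i\text{ for all }i\}$. The numbers
\begin{equation}\label{eq:lengths}
\ell_i:=\Big(\sum a_k\bD_k\Big)\cdot\bD_i=w\cdot\bD_i=w\cdot\tD_i+\sum_{j:\,i(j)=i}s_j
\end{equation}
are non-negative. By standard toric geometry (\cite{Fulton,Guillemin}), $\ell_i$ is the affine length of the face $\lambda_i=a_i$ of $P(w)$. If all $\ell_i>0$, then $P(w)$ is Delzant, and its toric manifold has boundary cycle $\bD$ and symplectic class $\sum a_i\bD_i$.

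\begin{prop}\label{prop:realize}
There are an almost toric manifold $(X',\omega')$ over a disk and an isometry $\gamma:\Lambda\to H_2(X';\ZZ)$ taking $w$ to $[\omega']$ and $D$ to the cycle of the boundary divisor.
\end{prop}

\begin{proof}
Let $N_1,\dots,N_h$ be the classes of the toric blowups from $D$ to $\tD$, in order. Choose small $\eps_l>0$ such that $w_\eps=w-\sum\eps_lN_l$ is positive on all entries of $\tD$; for instance, take $\eps_1\gg\dots\gg\eps_h$. Each $N_l$ is a sum of entries of $\tD$, so in \eqref{eq:good} the $a_i$ change slightly and the $b_j$ do not change. Thus the model is good for $w_\eps$.

Apply \eqref{eq:sizes} and \eqref{eq:lengths} to $w_\eps$. The polygon $P(w_\eps)$ is Delzant, and each edge is strictly longer than the sum of the sizes $w_\eps\cdot G_j$ assigned to it. Lemma \ref{lem:pack} therefore provides disjoint regular Symington triangles of these sizes. Biting any such collection gives an ATF with boundary cycle $\tD$ and symplectic class $w_\eps$. Now fill in the corners of $N_h,\dots,N_1$ in turn.
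\end{proof}

When $D$ has one entry, the boundary divisor obtained here is a sphere with one double point.

\subsection{Full bites}\label{sec:bitten}
This subsection is used only for Theorem \ref{thm:canonical}. A Symington triangle is {\bf full} if its base is a whole edge. Consider a convex polygon $P$ with disjoint Symington triangles, each regular or full, of one of the following two kinds.
\begin{enumerate}[label=(\Alph*)]
\item $P$ is Delzant. Near the base of each full triangle, in suitable integral affine coordinates, $P$ is $\{x\geq0,\ 0\leq y\leq s\}$ and the base is $\{0\}\times[0,s]$.
\item There is one full triangle. Near its base $\{0\}\times[0,s]$, the polygon is $\{x,y\geq0,\ x+2y\leq2s\}$. All vertices except $(0,s)$ are Delzant.
\end{enumerate}
These are {\bf bitten Delzant polygons} in the sense of \cite[Section 4.1]{LMN}, where the two kinds of fully bitten edge are said to have self-intersection $0$ and $\frac12$.

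A full triangle is bitten in the same way as a regular one. In the coordinates above it is
\[
T=\{x\geq0,\ \theta x\leq y\leq s-(1-\theta)x\},
\]
with $0<\theta<1$ in case (A) and $0<\theta<\frac12$ in case (B). The shear $\sigma(x,y)=(x,y+x-s)$ glues its upper side to its lower side, so the two ends of the base become one vertex. We get a chart at this vertex by applying $\sigma$ above $T$ and the identity below $T$. In this chart the corner is spanned by $(1,0),(1,1)$ in case (A) and by $(1,0),(2,1)$ in case (B). Both corners are Delzant, so biting all the triangles gives an almost toric base. The diagram {\bf presents} a pair $(X,\omega,D)$ if $(X,\omega)$ has an ATF over this base with boundary divisor $D$.

\begin{prop}\label{prop:bitten}
Suppose the toric model is simple. Then $P(w)$, with triangles of sizes $s_j$ placed by Lemma \ref{lem:pack}, is a bitten Delzant polygon. Its base is one of those constructed in the proof of Proposition \ref{prop:realize}.
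\end{prop}

\begin{proof}
By \eqref{eq:lengths}, an entry that is not hidden gives an edge strictly longer than the sum of its sizes $s_j$. A hidden entry of square $-1$ has $\bD_i^2=0$, and its edge has the length $s$ of its single triangle. No two of these edges are adjacent. So Lemma \ref{lem:pack} applies.

Since $\bD_i^2=0$, we can choose coordinates in which this entry and its two neighbors give the inequalities $x\geq0$, $y\geq0$ and $y\leq s$. A model satisfying (A) thus gives a diagram of kind (A). For a model satisfying (B), let $y\leq s$ belong to $N-N'$. This face has length $0$ and its toric divisor has square $-2$, so the next inequality is $x+2y\leq2s$. The diagram is then of kind (B).

It remains to show that chopping the vertices created by the full bites gives $P(w_\eps)$ with regular bites of sizes $w_\eps\cdot G_j$. Small chops do not touch the triangles that were already regular.

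In case (A), a chop of size $\eps$ removes $\{x<\eps\}$. It leaves $P(w)\cap\{x\geq\eps\}$ with the regular triangle $T\cap\{x\geq\eps\}$ of size $s-\eps$. This is the effect of subtracting $\eps N$ from $w$, where $N$ is the hidden entry.

In case (B), choose small $0<\eps'<\eps$ such that $\rho=\eps+\eps'$ satisfies $(1-\theta)\rho>\eps$. This is possible because $\theta<\frac12$. In the chart at the vertex, successive chops of sizes $\eps$ and $\eps'$ impose $x-y\geq\eps$ and $x\geq\rho$. Below $T$ the first condition follows from the second. Above $T$ it reads $y\leq s-\eps$ in the original coordinates. We are left with
\[
P(w)\cap\{x\geq\rho,\ y\leq s-\eps\}
\]
and the triangle $T\cap\{x\geq\rho\}$ of size $s-\rho$, which is regular by the choice of $\rho$. These are the polygon and the size belonging to
\[
w_\eps=w-\eps N-\eps'N'=w-\eps(N-N')-\rho N'.\qedhere
\]
\end{proof}

\begin{example}
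Take $D=(2H-E_1,H-E_2)$ with $\omega(H)=3$ and $\delta_1,\delta_2<1$. Then $D^0=(2H,H)$ and $\tau=1$. The model is
\[
\tD=(2H-E_1-N-N',\ N',\ N-N',\ H-E_2-N),
\]
and its classes $G_j$ are $E_1$, $E_2$ and $H-N-N'$. Since $c_1=\tD_1+3\tD_2+2\tD_3+\tD_4$, the polygon is $\{y\geq-1,\ x\geq-3,\ y\leq2,\ x+2y\leq1\}$. It has a full triangle of size $3$ on the vertical edge, and regular triangles of sizes $\delta_1,\delta_2$ on the horizontal and slanted edges.
\end{example}

\section{Proofs of the main results}\label{sec:proof}
\subsection{Existence of the fibration}
\begin{prop}\label{prop:rational}
In the situation of Proposition \ref{prop:blowdown}, apply the construction of Proposition \ref{prop:realize} to $w=[\omega]$ and the model of Proposition \ref{prop:good}. Then the isometry $\gamma$ is induced by a diffeomorphism $X\to X'$.
\end{prop}

\begin{proof}
In the construction of $X'$, omit the bites belonging to the non-toric $E_k$. The boundary cycle is then obtained from $D^0$ by the toric blowups $E_k$ alone, and we can fill in those corners. This exhibits $X'$ as a smooth blowup, with exceptional classes $\gamma(E_k)$, of an almost toric manifold $X_0'$ over a disk.

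The manifold $X_0'$ is rational by \cite{LS}, and $\gamma$ restricts to an isometry $H_2(X_0)\to H_2(X_0')$. So $X_0$ and $X_0'$ are the same one of $\CP$, $S^2\times S^2$ and $\CP\#\CPb$. On these manifolds every isometry is induced by a diffeomorphism, composed of complex conjugations on the summands and the exchange of factors. Extend that diffeomorphism over the blowups.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $X$ is not rational, apply Proposition \ref{prop:ruled}. If $X$ is rational, apply Proposition \ref{prop:rational}, followed by a nodal trade at the only vertex when $D$ is a torus. In each case we get an almost toric manifold $(X',\omega')$ with boundary divisor $D'$, and a diffeomorphism $X\to X'$ matching the symplectic classes and the classes of the components. The divisor $D'$ is orthogonal because the fibration is toric near its corners. By Theorem \ref{thm:torelli} the two pairs are isomorphic, and we pull the fibration back to $X$.
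\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
By \cite{LS}, the base of an ATF on such a manifold has non-empty boundary. So $[\omega]\cdot c_1$ is the area of the boundary divisor and is positive.

Conversely, suppose $[\omega]\cdot c_1>0$. Proposition \ref{prop:ruled}, or Proposition \ref{prop:rational} with $D=(c_1)$, gives a form on $X$ that is cohomologous to $\omega$ and admits an ATF. On rational and ruled manifolds, two symplectic forms in one class differ by a diffeomorphism (\cite[Theorem 3.5]{Li}).
\end{proof}

\subsection{The canonical diagram}
\begin{proof}[Proof of Theorem \ref{thm:canonical}]
For a Looijenga pair, the model of Proposition \ref{prop:good} is simple. By Proposition \ref{prop:bitten} and the proof of Theorem \ref{thm:main}, the polygon $P([\omega])$ with its triangles presents the pair.

The numerical data of this diagram depend on finitely many choices. We chose a class of least area at each blowdown, possibly a ruling, and the labels of some entries and corners. We also wrote $F$ and the $E_k$ as sums of the $\tD_i$ and $G_j$. There are finitely many such sums, because $w_\eps$ is positive on all these generators.

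Record an outcome by going around $\bD$, from any starting entry and in either direction. For each $i$, list $\bD_i^2$, $a_i$, the number of triangles on the edge, and their sizes in decreasing order. The possible records form a finite non-empty set that depends only on the isomorphism class of the pair. Take the lexicographically first one. It determines the polygon once $\lambda_1,\lambda_2$ are taken to be the coordinate functions. Put the bases on each edge in the recorded order with equal gaps. In Lemma \ref{lem:pack}, take for each of $\eta,t,t'$ in turn the first of $\frac12,\frac14,\dots$ that works. No choice remains.
\end{proof}

\subsection{Further discussions}\label{sec:discussion}
\begin{itemize}
\item {\bf (Ideas taken from \cite{LMN})} We use no statement proved in \cite{LMN}, but we keep several of its ideas. These are the reduction to homology by the Torelli theorem, the triangular fundamental domain of the M\"obius strip, and full bites together with their interpretation through small corner chops. Moving a triangle along its edge by an amount inversely proportional to its height also appears there. The determinant argument in Lemma \ref{lem:pack} is the familiar fact that the forward tangent rays of a convex curve are disjoint. The independence from a framing in Theorem \ref{thm:canonical} is only a matter of breaking ties. It does not answer the question, raised in \cite{LMN}, of whether different choices give isomorphic bases.

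\item {\bf (Comparison with \cite{EF})} The passage from \eqref{eq:good} to a polygon with a central point is due to Engel and Friedman. Li, Min and Ning note several obstacles to using it for symplectic pairs: the class is real, the central point may lie on the boundary, and fully bitten edges need care. For a treatment by almost complex methods they refer to Min and Ning \cite{MN}, which we know only through their account. Here the first two obstacles do not arise, since \eqref{eq:key} holds for real classes and keeps the origin at distance at least $\tau$ from every edge. For Theorem \ref{thm:main}, corner filling avoids the third.

\item {\bf (Origin of the identity)} Chains of blowdowns of least area are studied in \cite{Pin}, and they are applied to LCY divisors in \cite{LM,Enum}, where the divisors with $b_2\leq2$ are also classified. In algebraic terms, \eqref{eq:key} is the decomposition of $[\omega]+\tau K_X$ at the end of a minimal model program with scaling of $[\omega]$.
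\end{itemize}

\begin{thebibliography}{LMN23}

\bibitem[AAB24]{AAB} V. Alexeev, H. Arg\"uz and P. Bousseau, \emph{The KSBA moduli space of stable log Calabi-Yau surfaces}, arXiv:2402.15117.

\bibitem[EF21]{EF} P. Engel and R. Friedman, \emph{Smoothings and rational double point adjacencies for cusp singularities}, J. Differential Geom. \textbf{118} (2021).

\bibitem[Eva23]{Evans} J. D. Evans, \emph{Lectures on Lagrangian torus fibrations}, Cambridge University Press, 2023; arXiv:2110.08643.

\bibitem[Ful93]{Fulton} W. Fulton, \emph{Introduction to toric varieties}, Princeton University Press, 1993.

\bibitem[GHK15]{GHK} M. Gross, P. Hacking and S. Keel, \emph{Mirror symmetry for log Calabi-Yau surfaces I}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{122} (2015); arXiv:1106.4977.

\bibitem[Gui94]{Guillemin} V. Guillemin, \emph{Kaehler structures on toric varieties}, J. Differential Geom. \textbf{40} (1994).

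\bibitem[LS10]{LS} N. C. Leung and M. Symington, \emph{Almost toric symplectic four-manifolds}, J. Symplectic Geom. \textbf{8} (2010), 143--187.

\bibitem[Li08]{Li} T.-J. Li, \emph{The space of symplectic structures on closed $4$-manifolds}, Third International Congress of Chinese Mathematicians, AMS/IP Stud. Adv. Math. \textbf{42}, 2008.

\bibitem[LM16]{LM} T.-J. Li and C. Y. Mak, \emph{Symplectic log Calabi-Yau surface---deformation class}, Adv. Theor. Math. Phys. \textbf{20} (2016); arXiv:1510.06131.

\bibitem[LMN22]{Enum} T.-J. Li, J. Min and S. Ning, \emph{Enumerative aspect of symplectic log Calabi-Yau divisors and almost toric fibrations}, arXiv:2203.08544.

\bibitem[LMN23]{LMN} T.-J. Li, J. Min and S. Ning, \emph{Almost toric presentations of symplectic log Calabi-Yau pairs}, arXiv:2303.09964.

\bibitem[MN24]{MN} J. Min and S. Ning, preprint, 2024; cited and discussed in \cite[Section 5.3]{LMN}.

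\bibitem[Pin08]{Pin} M. Pinsonnault, \emph{Maximal compact tori in the Hamiltonian groups of $4$-dimensional symplectic manifolds}, J. Mod. Dyn. \textbf{2} (2008); arXiv:math/0612565.

\bibitem[Sym03]{Sym} M. Symington, \emph{Four dimensions from two in symplectic topology}, Proc. Sympos. Pure Math. \textbf{71}, Amer. Math. Soc., 2003; arXiv:math/0210033.

\bibitem[Wen18]{Wendl} C. Wendl, \emph{Holomorphic curves in low dimensions}, Lecture Notes in Math. \textbf{2216}, Springer, 2018.

\end{thebibliography}
\end{document}
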